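# Measuring higher-order bulk topology of an interacting quantum simulator without time evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bulk invariants of quadrupole and octupole insulators were recently measured on a superconducting simulator by following single excitations in time. That analysis rests on a first-order tight-binding approximation to the simulator's Ising Hamiltonian. Here we prove that equal-time correlations in the ground state determine the band topology of the full interacting Hamiltonian. They give the exact excitation energies and band projectors up to an explicit error that is of fourth order in the coupling and independent of system size. At the coupling used in the experiment, we show that the exact many-body excitations of the three-dimensional model carry a quantized octupole moment, outside a narrow window around the transition. This moment can be read from one measurement setting, with no excitation pulse, time series or band fitting. The number of shots falls inversely with the number of qubits and is optimal, up to a logarithmic factor, among all measurements on the ground state. The results are analytical, and we report no experiment or simulation.

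---

Higher-order topological insulators have quantized multipole moments in the bulk and fractional charges at their corners. The Benalcazar-Bernevig-Hughes (BBH) models [1], which generalize the Su-Schrieffer-Heeger chain to two and three dimensions, are the standard examples. Corner modes have been seen in metamaterials [2], and quench dynamics has been proposed as a probe of the bulk [3].

The most complete bulk measurement is that of Sathe et al. [4], who used an analogue-digital protocol [5] on a transverse-field Ising processor. They reconstructed band projectors from time-resolved propagators and obtained the octupole moment from a third nested Wilson loop. In three dimensions this takes about a hundred evolution times for each source site. The data are interpreted through a tight-binding Hamiltonian that omits pair creation and interactions, and the resulting error is not bounded. Yet the couplings at a bulk site add up to 60% of the transverse field.

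Existing theory does not supply such a bound. Topological magnons are usually treated in a harmonic approximation, perturbatively or numerically [6]. Rigorous constructions of one-magnon bands [7–9] require an unspecified small coupling and do not address topology. Feynman's single-mode approximation and its sum-rule and variational extensions [10,11] estimate excitation energies from the ground state, but on their own they give upper bounds, which cannot show that a band gap is open.

Here we prove a two-sided, multiband version of Feynman's relation, with constants that cover the experimental coupling. It establishes the octupole moment for the exact excitations and removes time evolution from its measurement.

## Static spectroscopy and tomography

We consider $N$ logical qubits with the Hamiltonian of Ref. [4],

$$H=-\frac{\Delta}{2}\sum_i Z_i+\frac12\sum_{i<j}J_{ij}X_iX_j .\tag{1}$$

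We use $\Delta$ as the unit of energy, define the hopping matrix $T_{ij}=J_{ij}/2\Delta$, and shift $H$ so that its ground state $\Omega$ has zero energy. The tight-binding approximation replaces $H$ by $1+T$. We instead study the exact eigenstates that are odd under $\prod_iZ_i$, with energies $E_1\le E_2\le\cdots$. The lowest $N$ of these are the magnons.

Let $z_i=\langle Z_i\rangle$, where brackets denote ground-state averages. The vectors $e_i=z_i^{-1/2}H^{1/2}X_i\Omega$ are orthonormal at any coupling. Three observables are matrix elements between them (Supplementary Materials, SM):

$$\langle e_j|\cos Ht|e_i\rangle=\frac{\langle X_j(t)\rangle_i}{\sqrt{z_iz_j}},\tag{2}$$

$$S_{ij}\equiv\langle e_i|H^{-1}|e_j\rangle=\frac{\langle X_iX_j\rangle}{\sqrt{z_iz_j}},\tag{3}$$

$$A_{ij}\equiv\langle e_i|H^{2}|e_j\rangle=\delta_{ij}\Big(1-\frac{2}{z_i}\sum_lT_{il}\langle X_iX_l\rangle\Big)+2T_{ij}\frac{\langle Z_iZ_j\rangle}{\sqrt{z_iz_j}}.\tag{4}$$

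Here $\langle X_j(t)\rangle_i$ is the response to an $R_y(\pi/2)$ pulse on site $i$, which is the signal recorded in Ref. [4]. The matrix $S$ is static. The matrix $A$ is a hopping Hamiltonian on exactly the bonds of $T$, with renormalized amplitudes.

Our main estimate shows that these three objects describe the same bands. Let $u$ bound the row sums of $|T_{ij}|$, and let $\tau^2=\max_i\sum_jT_{ij}^2$. Write $\alpha_j$ for the eigenvalues of $A$ in increasing order and $s_j$ for those of $S$ in decreasing order. For all *admissible* couplings (Methods), all $N$ and all $j\le N$,

$$\alpha_j-\varepsilon\le E_j^2\le\alpha_j,\qquad A^{-1/2}\le S\le(A-\varepsilon)^{-1/2},\qquad \varepsilon=38u^2\tau^2 .\tag{5}$$

In particular, $|E_j^2-s_j^{-2}|\le\varepsilon$. This error is of fourth order in $J/\Delta$, whereas the tight-binding energies acquire corrections at second order. Translation invariance is not required.

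On a periodic lattice, Eq. (5) holds at each momentum $k$. Suppose that $G=\alpha_{m+1}(k)-\alpha_m(k)$ exceeds $\varepsilon$. Then the $m$ lowest exact levels at $k$ are separated from the others, and so are the $m$ largest eigenvalues of $S(k)$. Both eigenspaces carry the same symmetry representation as the $m$ lowest eigenvectors of $A(k)$.

Let $P_A$ and $P_S$ project onto these eigenspaces of $A(k)$ and $S(k)$. Let $P$ project onto the range of the summed amplitude of the $m$ lowest frequencies in Eq. (2). This is the projector that ideal dynamical tomography would return after infinite time. Then

$$\|P-P_A\|\le1.1\,\frac{\varepsilon}{G},\qquad\|P_S-P_A\|\le4.7\,\frac{\varepsilon}{G}.\tag{6}$$

The gap condition can be checked from the data, since $s_{m+1}^{-2}-s_m^{-2}>2\varepsilon$ implies $G>\varepsilon$. Only coarse bounds on the couplings need to be known in advance.

## Interacting quadrupole and octupole insulators

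We now take $T$ to be the BBH model in $d\le3$ dimensions, with intracell hopping $\gamma>0$, intercell hopping $\lambda>0$ and $\pi$ flux through each plaquette. The lattice is periodic, with any even number $L$ of cells per side. By symmetry, $A$ is then a constant plus another BBH Hamiltonian.

Nested Wilson loops can change without a closing of the bulk gap [12], so we begin with a crystalline index that cannot. Let $\mathcal C$ be the symmetry

$$(r_1,\dots,r_d)\mapsto(r_2,\dots,r_d,-r_1)$$

about a cell centre, combined with its gauge transformation. For $d=1,2,3$ it is an inversion, a fourfold rotation and a sixfold rotoreflection. Let $\chi(k)$ be its trace on the lower $2^{d-1}$ bands at $\Gamma=(0,\dots,0)$ or $R=(\pi,\dots,\pi)$, and define

$$e^{2\pi i\,o}=\chi(R)/\chi(\Gamma).\tag{7}$$

Such symmetry indicators are standard for free particles [1,13]. Wannier orbitals at the cell centres give $o=0$. Orbitals at the cell corners give $o=1/2$, because $\mathcal C$ moves a corner by one lattice vector. For BBH bands, $o$ is the dipole, quadrupole or octupole moment.

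Restoring units, assume that

$$\gamma+\lambda\le\frac{\Delta}{10},\qquad|\lambda-\gamma|\ge\frac{10(\gamma+\lambda)^3}{\Delta^2}.\tag{8}$$

We prove that the lower and upper exact magnon bands are then separated at every $k$. They are connected to the BBH bands of $A$ by a symmetric deformation that keeps this gap open, and

$$o=\begin{cases}1/2,&\gamma<\lambda,\\0,&\gamma>\lambda.\end{cases}\tag{9}$$

The static projector $P_S$ gives exactly the same value.

At the parameters of Ref. [4], $\Delta=2$ GHz and $\gamma+\lambda=200$ MHz, Eq. (8) reads $|\lambda-\gamma|\ge20$ MHz. This includes $\gamma/\lambda=9/11$, where the analysis of Ref. [4] misclassifies even ideal data on its partly open $L=3$ lattice. On periodic lattices, Eq. (9) has no finite-size crossover down to $L=2$.

The nested Wilson loops can be recovered as well. Fix $\gamma/\lambda\ne1$ and a momentum grid with an even number of points per axis, at least four. Below a coupling threshold that is independent of $L$, the final nested loops of both $P$ and $P_S$ equal Eq. (9) exactly (SM).

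The protocol is therefore to prepare the ground state, measure every qubit in the $X$ basis, and diagonalize the Fourier transform of $\langle X_iX_j\rangle$. All sites are equivalent, so $z_i$ is not needed. Independent readout flips with a uniform probability below $1/2$ only rescale the correlation matrix and shift it by a multiple of the identity, which leaves $P_S$ unchanged.

The static signal is small, of order $(\gamma+\lambda)/\Delta$, but every site contributes in every shot. Under Eq. (8), $o$ is obtained with probability at least 0.9 from

$$N_{\rm shots}=O\!\left(1+\frac{\Delta^2}{N(\lambda-\gamma)^2}\log^{2d}\frac{\Delta}{|\lambda-\gamma|}\right)\tag{10}$$

shots. No measurement on copies of the ground state can improve on this scaling by more than the logarithmic factor.

## Outlook

The octupole topology found in Ref. [4] is a property of the exact spectrum of the Ising Hamiltonian at the experimental coupling. The pair-creation terms that the tight-binding description discards imprint it on the ground state, where it can be measured without source qubits or timing control.

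Several limits remain. We assume ground-state preparation and the logical Hamiltonian (1), so temperature and the two-qubit encoding of Ref. [4] are not treated. Equation (9) is proved for periodic lattices and leaves open the window excluded by Eq. (8). The coupling threshold for the nested loops, unlike that for the index, is not explicit. An experimental comparison of Eqs. (2) and (3) on the same processor would be a natural next step.

## Methods

### Admissible couplings

Suppose that two nonnegative symmetric matrices bound $|T_{ij}|$ and $\frac12|(T^2)_{ij}|$ for $i\ne j$, and that both are invariant under a group acting transitively on the sites. Let $u$ and $u_2$ be their row sums. The couplings are admissible if

$$u\le0.3,\qquad u_2\le0.0075,\qquad\tau^2\le0.03,\qquad\|T\|\le0.174.\tag{11}$$

Only the bounding matrices need this invariance. Any pattern with $u\le0.12$ is admissible, whatever its signs or disorder, since we may take $u_2\le u^2/2$.

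In the BBH model, the two paths across each plaquette cancel in $T^2$. With $w=\gamma+\lambda$,

$$u=dw,\qquad u_2=d\gamma\lambda,\qquad\tau^2=d(\gamma^2+\lambda^2),\qquad\|T\|\le\sqrt d\,w .$$

The model is thus admissible for $d\le3$ and $w\le0.1$, with open or periodic boundaries.

### Standard results

Besides the Perron-Frobenius, Gershgorin and min-max theorems, we use three facts.

1. The function $x^{-1/2}$ is operator convex and operator decreasing on positive matrices [14].
2. If Hermitian matrices satisfy $M\ge\mu+\eta$ and $M'\le\mu$ with $\eta>0$, then $\|Y\|\le\|MY-YM'\|/\eta$ for every $Y$ (the Sylvester bound) [14].
3. In the unique gapped ground state of a bounded, finite-range lattice Hamiltonian, connected correlations decay exponentially. The constants depend only on the gap, the interaction bounds and the lattice type [15].

---

# Supplementary Materials

## I. Exact sum rules

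Let $a_i=|0\rangle\langle1|_i$, $n_i=a_i^\dagger a_i$, $W_i=a_i^\dagger-a_i$ and $B_i=\sum_jT_{ij}X_j$. Up to a constant,

$$H=\sum_in_i+\sum_{i<j}T_{ij}X_iX_j .$$

On one site, $[n,X]=W$, $[n,W]=X$ and $[X,W]=2Z$. Therefore

$$[H,X_i]=W_i,\qquad[H,W_i]=X_i+2Z_iB_i,\qquad[H,a_i]=-a_i-Z_iB_i.\tag{S1}$$

By Perron-Frobenius, $\Omega$ is unique and positive in the $X$ basis. It is thus real and even, and $z_i>0$. Any symmetry of $H$ composed of a site permutation and $Z$ operators fixes $\Omega$ and acts on the $e_i$ as a signed permutation.

For real symmetric operators $O$ and $O'$,

$$\langle O\Omega|H|O'\Omega\rangle=\tfrac12\langle[O,[H,O']]\rangle.\tag{S2}$$

Taking $O=X_i$ and $O'=X_j$ gives $z_i\delta_{ij}$, so the $e_i$ are orthonormal. Equation (3) is immediate. Since $H^2X_i\Omega=(X_i+2Z_iB_i)\Omega$, taking $O=X_i+2Z_iB_i$ and $O'=X_j$ gives Eq. (4).

After the pulse $(1-iY_i)/\sqrt2$, parity leaves only $\langle X_j(t)\rangle_i=\frac i2\langle[Y_i,X_j(t)]\rangle$. Substituting $Y_i\Omega=iHX_i\Omega$ gives Eq. (2).

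## II. Isolation of the magnon levels

We use the ansatz of Kirkwood and Thomas [7,8] and a relative bound of the kind used in Ref. [9], keeping explicit constants.

Let $\sigma_i=\pm1$ label the $X$ basis, and let $\sigma_I=\prod_{i\in I}\sigma_i$. Write

$$\psi=e^{-\phi/2},\qquad\phi=\sum_{I\neq\emptyset}\phi_I\sigma_I,\qquad\phi_{[i]}=\sum_{I\ni i}\phi_I\sigma_I .$$

Flipping spin $i$ multiplies $\psi$ by $e^{\phi_{[i]}}$. With $f(x)=e^x-1-x$, the function $\psi$ is therefore an eigenstate if

$$\sum_I|I|\phi_I\sigma_I=2\sum_{i<j}T_{ij}\sigma_i\sigma_j-\sum_if(\phi_{[i]})+\text{const}.\tag{S3}$$

Solve this order by order in $T$. Only even sets $I$ occur. The first two orders contain only pairs, with coefficients $T_{ij}$ and $-(T^2)_{ij}/2$.

Bound these two orders by the invariant matrices of Methods. Generate higher orders from them using Eq. (S3) with a plus sign before $f$. By induction, the resulting coefficients are invariant and bound the true ones in absolute value. By transitivity, their sum $y_p$ over $I\ni i$ at order $p$ is independent of $i$.

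Summing the recursion over $I$ shows that, for $p\ge3$, $y_p$ is at most the coefficient of $x^p$ in $f(\sum_qy_qx^q)$. The partial sums $Y_p=y_1+\dots+y_p$ then obey

$$Y_p\le u+u_2-\tfrac12u^2+f(Y_{p-1})\le0.2625+f(Y_{p-1}).$$

Since $Y_2<0.32$ and $f(0.32)<0.0572$, every $Y_p$ is at most $0.32$. The series converges absolutely. Its sum gives a positive eigenstate, which must be the ground state.

In the basis $\sigma_I\psi$,

$$H\,\sigma_I\psi=\sum_{i\in I}e^{\phi_{[i]}}\sigma_I\psi .$$

Column $I$ of this matrix differs from $|I|$ times a unit vector by at most $b|I|$ in the $\ell^1$ norm, where $b=e^{0.32}-1<0.378$. In the odd sector, the $N$ Gershgorin discs with $|I|=1$ are disjoint from those with $|I|\ge3$. Hence

$$E_1\ge0.622,\qquad E_N\le1.378,\qquad E_{N+1}^2\ge1.866^2>3.48.\tag{S4}$$

In the even sector, the gap above $\Omega$ is at least $2(1-b)>1$.

## III. Coupling to the remaining states

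Let $U$ be the isometry with columns $e_i$. Splitting the odd sector into the range of $U$ and its complement gives

$$H^2=\begin{pmatrix}A&F^\dagger\\F&D\end{pmatrix}.$$

We will bound $r=\|F\|$ uniformly in $N$.

### A. Local estimates

Let $0<g\le E_1$. The first sum rule gives $\|\sum_jc_jX_j\Omega\|^2\le\sum_jc_j^2/g$ for real $c_j$. Equation (S1) gives $(H+1)a_i\Omega=-Z_iB_i\Omega$. Thus

$$\|B_i\|\le u,\qquad\|B_i\Omega\|\le\beta\equiv\frac{\tau}{\sqrt g},\qquad\langle n_i\rangle\le\bar n\equiv\frac{\beta^2}{(1+g)^2}.\tag{S5}$$

The first two bounds also hold for $B_i^{(l)}=B_i-T_{il}X_l$.

From $z_i+z_j-1\le\langle Z_iZ_j\rangle\le1$ and $z_i\ge1-2\bar n$, we obtain

$$\left|\frac{\langle Z_iZ_j\rangle}{\sqrt{z_iz_j}}-1\right|\le\kappa\equiv\frac{2\bar n}{1-2\bar n}.\tag{S6}$$

Also,

$$-\langle X_iB_i\rangle=-2\langle a_i\Omega|B_i\Omega\rangle=2\langle a_i\Omega|(H+1)|a_i\Omega\rangle,$$

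which lies between $0$ and $2\beta\sqrt{\bar n}$. By Eq. (4),

$$1-2(\|T\|+\kappa u)\le A\le1+2(\|T\|+\kappa u)+\frac{4\beta\sqrt{\bar n}}{1-2\bar n}.\tag{S7}$$

### B. A local expression for the off-diagonal block

Since $F$ is real, it suffices to apply it to a real unit vector $\xi$. With $v_i=\xi_i/\sqrt{z_i}$,

$$H^2U\xi=H^{1/2}\sum_iv_i(X_i+2B_i-4n_iB_i)\Omega .$$

The first two terms lie in the range of $U$. Consequently $\|F\xi\|^2\le16\mathcal E$, where

$$\mathcal E=\tfrac12\langle[O,[H,O]]\rangle,\qquad O=\sum_iv_in_iB_i=\sum_jX_jM_j,\qquad M_j=\sum_lT_{jl}v_ln_l .$$

The double commutator contains only local terms, which is why the bound will not grow with $N$. The commutators we need are

$$[H,O]=\sum_jW_jM_j-\sum_iv_iW_iB_i^2,$$

$$[O,W_j]=v_jX_jB_j+2Z_jM_j,\qquad[O,n_l]=-W_lM_l,\qquad[O,X_l]=v_lW_lB_l .$$

They give

$$\begin{aligned}2\mathcal E={}&\sum_j\langle2Z_jM_j^2+v_jX_jB_jM_j\rangle-\sum_{jl}T_{jl}v_l\langle W_jW_lM_l\rangle\\&-\sum_iv_i\langle v_iX_iB_i^3+2Z_iM_iB_i^2\rangle-\sum_{il}v_iv_lT_{il}\langle W_i\{W_l,B_i\}B_l\rangle .\end{aligned}$$

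In the first line, we use $X_jX_m-W_jW_m=2(a_j^\dagger a_m+a_m^\dagger a_j)$ for $j\neq m$. In the last term, $\{W_l,B_i\}=2W_lB_i^{(l)}$. The $X_i$ part of $B_l$ then contributes a multiple of $Z_iW_lB_i^{(l)}$, which is real and antisymmetric and so has zero mean. Therefore

$$\begin{aligned}\mathcal E={}&\sum_j\langle Z_jM_j^2\rangle+\sum_{jlm}v_jv_lT_{jl}T_{jm}\langle(a_j^\dagger a_m+a_m^\dagger a_j)n_l\rangle-\tfrac12\sum_iv_i^2\langle X_iB_i^3\rangle\\&-\sum_{il}v_iv_lT_{il}\langle n_lZ_iB_i^2\rangle-\sum_{il}v_iv_lT_{il}\langle W_iW_lB_i^{(l)}B_l^{(i)}\rangle .\end{aligned}\tag{S8}$$

We bound the five terms in order, using Eq. (S5), the Cauchy-Schwarz inequality, and the fact that the matrix $|T_{ij}|$ has norm at most $u$.

1. Since $\|M_j\Omega\|\le\sqrt{\bar n}\sum_l|T_{jl}v_l|$, the first term is at most $u^2\bar n\|v\|^2$.
2. For $m\ne l$, the hopping operator has norm one and commutes with $n_l$. For $m=l$, the average is $\langle a_j^\dagger a_l\rangle$. Each average is at most $\bar n$ in modulus, giving $u^2\bar n\|v\|^2$.
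3. We have $|\langle X_iB_i^3\rangle|\le2\|a_i\Omega\|\|B_i^3\Omega\|$, giving $u^2\beta\sqrt{\bar n}\|v\|^2$.
4. Each average is at most $\|n_l\Omega\|\|B_i^2\Omega\|$ in modulus, giving $u^2\beta\sqrt{\bar n}\|v\|^2$.
5. Write $W_i=a_i^\dagger-a_i$. The other factors do not act on site $i$, so each average is at most $2\sqrt{\bar n}\,u\beta$ in modulus. This gives $2u^2\beta\sqrt{\bar n}\|v\|^2$.

Adding these and using $\|v\|^2\le1/(1-2\bar n)$, we find

$$r^2\le\frac{32(3+2g)}{g(1+g)^2(1-2\bar n)}\,u^2\tau^2 .\tag{S9}$$

## IV. Energies and projectors

### A. Two-sided bounds

This step is a quadratic residual estimate of a familiar type [16]. Let $\zeta$ be a unit eigenvector of $D$ with the lowest eigenvalue $D_0$. Compress $H^2$ to the span of $\zeta$ and the $e_i$. By the min-max principle and Eq. (S4), the largest eigenvalue $\mu$ of this compression exceeds $3.48$. Since $\alpha_N<3.48$ (see the table below), its Schur complement gives

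$$\mu=D_0+\zeta^\dagger F(\mu-A)^{-1}F^\dagger\zeta,\qquad\text{so}\qquad D_0\ge3.48-\frac{r^2}{3.48-\alpha_N}.\tag{S10}$$

For any $\varepsilon>0$, the inequality $2rxy\le\varepsilon x^2+r^2y^2/\varepsilon$ yields

$$H^2\ge(A-\varepsilon)\oplus(D_0-r^2/\varepsilon).\tag{S11}$$

Inserting Eq. (11) into Eqs. (S5)–(S10) gives the following bounds for two values of $g$.

| $g$ | $\kappa\le$ | $\alpha_1\ge$ | $\alpha_N\le$ | $r^2\le$ | $D_0\ge$ |
|---|---|---|---|---|---|
| 0.622 | 0.0381 | 0.629 | 1.495 | 0.233 | 3.36 |
| 0.7 | $1.02\tau^2$ | 0.633 | 1.471 | $72u^2\tau^2$ | 3.38 |

The first row is valid by Eq. (S4). Using it in Eq. (S11) with $\varepsilon=0.1$ gives $E_1^2\ge0.529$, which validates the second row.

Now $D_0-\alpha_N\ge1.9$. The choice $\varepsilon=38u^2\tau^2\le0.103$ therefore gives $D_0-r^2/\varepsilon\ge\alpha_N$ and $A-\varepsilon\ge0.53$.

Equation (S11) then implies $E_j^2\ge\alpha_j-\varepsilon$, and the min-max principle gives $E_j^2\le\alpha_j$. Since $S=U^\dagger(H^2)^{-1/2}U$, operator convexity gives $S\ge A^{-1/2}$. Operator monotonicity applied to Eq. (S11) gives $S\le(A-\varepsilon)^{-1/2}$.

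This proves Eq. (5). All these inequalities restrict to each momentum sector.

### B. Symmetric deformations

Assume $G>\varepsilon$, and replace $F$ by $xF$ for $0\le x\le1$. The eigenvalue bounds hold along the whole path, so levels $m$ and $m+1$ remain at least $G-\varepsilon$ apart. At $x=0$, the lowest $m$ eigenvectors are those of $A$.

Likewise, $(1-x)A^{-1/2}+xS$ obeys the bounds on $S$ in Eq. (5). Its $m$th largest eigenvalue is at least $\alpha_m^{-1/2}$, while the next is at most $(\alpha_{m+1}-\varepsilon)^{-1/2}$. This gap also stays open.

Both paths commute with the symmetries. The multiplicity of each irreducible representation in the isolated eigenspace is a continuous integer, and is therefore constant.

### C. Projector errors

Let the columns of $\Phi$ be the $m$ lowest exact eigenvectors at $k$, so that $H^2\Phi=\Phi\Lambda$ with $\Lambda\le\alpha_m$. The two blocks of $\Phi$ satisfy

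$$D\Phi_2-\Phi_2\Lambda=-F\Phi_1,\qquad A\Phi_1-\Phi_1\Lambda=-F^\dagger\Phi_2 .$$

The Sylvester bound gives $\|\Phi_2\|\le r/1.9$, and then

$$\|(1-P_A)\Phi_1\|\le\frac{r^2}{1.9\,G}\le\frac{\varepsilon}{G}.$$

The summed amplitude in Eq. (2) is $\Phi_1\Phi_1^\dagger$, and $\Phi_1^\dagger\Phi_1\ge1-\|\Phi_2\|^2\ge0.94$. The first bound of Eq. (6) follows.

For the second bound, Eq. (5) gives

$$\|S-A^{-1/2}\|\le\frac{\varepsilon}{2\cdot0.53^{3/2}}\le1.3\,\varepsilon .$$

The $m$ largest eigenvalues of $S$ exceed $\alpha_{m+1}^{-1/2}$ by at least $G/(2\cdot1.471^{3/2})\ge0.28G$. Applying the Sylvester bound to $(1-P_A)P_S$ gives $\|P_S-P_A\|\le4.7\varepsilon/G$.

## V. Topological invariants

### A. The gap

Place the sites at $(\pm\frac14,\dots,\pm\frac14)$ in each cell, labelled by bits $b_1,\dots,b_d$. Give the bonds along axis $j$ the sign $(-1)^{b_1+\dots+b_{j-1}}$.

A point-group operation preserves the fluxes, so within one cell a gauge transformation restores these signs. Repeating it in every cell also restores the intercell signs. Together with translations, these symmetries act transitively on sites, on intracell bonds and on intercell bonds.

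Equation (4) therefore gives $A=\alpha_0+2\tilde T$, where $\alpha_0$ is a constant and $\tilde T$ is a BBH matrix. By Eq. (S6), its amplitudes obey $|\tilde\gamma/\gamma-1|\le1.02\tau^2$ and $|\tilde\lambda/\lambda-1|\le1.02\tau^2$. The eigenvalues of $A(k)$ are

$$\alpha_0\pm2\Big(\sum_j|\tilde\gamma+\tilde\lambda e^{ik_j}|^2\Big)^{1/2},$$

each with multiplicity $2^{d-1}$.

Put $\delta=|\lambda-\gamma|$. For $d\le3$ and $w\le0.1$,

$$G-\varepsilon\ge4\sqrt d\,\big[\delta-\tau^2w(1.02+9.5d^{3/2}w)\big]\ge4\sqrt d\,(\delta-5.96\,\tau^2w).$$

Under Eq. (8), $\tau^2w\le\frac32(w^3+w\delta^2)\le\frac32(0.1+0.01)\delta$. Hence, at every $k$,

$$G-\varepsilon\ge0.066\,\delta>0.\tag{S12}$$

The same estimate shows that $\tilde\lambda-\tilde\gamma$ has the sign of $\lambda-\gamma$.

### B. The crystalline index

By Sec. IV B, it suffices to evaluate Eq. (7) for $A$. Let $K$ be the intracell hopping matrix with unit amplitude, so that $K^2=d$. Then

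$$\tilde T(\Gamma)=(\tilde\gamma+\tilde\lambda)K,\qquad\tilde T(R)=(\tilde\gamma-\tilde\lambda)K .$$

At both momenta, $\mathcal C$ acts on the cell by the same signed permutation $c$, which commutes with $K$. It fixes no site, so $\operatorname{tr}c=0$.

It moves a site to a neighbour exactly when the sequence $r_1,\dots,r_d,-r_1$ changes sign once. There are $2d$ such sites, and they form one orbit. The diagonal entries of $cK$ vanish elsewhere. On this orbit they have modulus one and are equal, because $c$ commutes with $cK$. Thus $\operatorname{tr}(cK)=\pm2d$.

The lower-band projector is $(1-K/\sqrt d)/2$ at $\Gamma$ and $(1-\operatorname{sgn}(\gamma-\lambda)K/\sqrt d)/2$ at $R$. Therefore $|\chi|=\sqrt d$ and $\chi(R)/\chi(\Gamma)=\operatorname{sgn}(\gamma-\lambda)$, which proves Eq. (9).

### C. Nested Wilson loops

Take a uniform even grid containing $\Gamma$, with at least four points per axis, and let $L$ be a multiple of its size. We first check that the known BBH result [1] holds on this grid with open Wannier gaps. For $d=3$,

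$$T(k)=h_1+\rho_1(h_2+\rho_2h_3).$$

Here $h_j$ flips bit $j$ with amplitude $q_j=\gamma+\lambda e^{ik_j}$ or its conjugate, and $\rho_j=(-1)^{b_j}$.

Let $V_\pm$ be the eigenspaces of $h_2+\rho_2h_3$, with eigenvalues $\pm\nu\neq0$. The lower bands are the sum of the spaces $\varphi_\pm\otimes V_\pm$, where $\varphi_\pm$ is the lower eigenvector of $h_1\pm\nu\rho_1$.

The loop along $k_1$ acts on these spaces as $e^{\pm i\theta}$. The angle $2|\theta|$ is the solid angle subtended by the planar polygon $\{q_1\}$ from height $\nu$ above the origin. Hence $0<|\theta|<\pi$, and the two spaces are gapped Wannier sectors.

Along the other axes, $\varphi_\pm$ changes only through $\nu$. Its overlaps can be chosen positive and drop out of the unitarized loops, so the calculation repeats in one dimension fewer. The last phase is $\pi$ times the winding number of the polygon $\{q_3\}$ about zero. This polygon has vertices at $\gamma\pm\lambda$, so it winds exactly when $\gamma<\lambda$. The cases $d<3$ are contained in this calculation.

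As $w\to0$ at fixed $\gamma/\lambda$, we have $\varepsilon/G=O(w^3)$ and $\kappa=O(w^2)$. By Eq. (6), $P$ and $P_S$ converge to the tight-binding projector uniformly in $L$. Their Wannier gaps therefore stay open, and their final phases converge.

Reflection of the last axis preserves the Wannier sectors and reverses the final phase, which is thus exactly $0$ or $\pi$. For small enough $w$, it equals the tight-binding value.

## VI. Number of shots

Let $O$ be a real, even function of the $X_j$, and let $\partial_jO$ be the coefficient of $X_j$ in it. Equation (S2) and the even-sector gap give

$$\operatorname{Var}O\le\langle O\Omega|H|O\Omega\rangle=\sum_j\langle Z_j(\partial_jO)^2\rangle\le\sum_j\|\partial_jO\|^2.\tag{S13}$$

A pair product averaged over all translations therefore has variance $O(1/N)$ per shot.

By exponential clustering, discarding separations beyond $\ell=O(\log(1/\eta))$ changes $S(k)$ by at most $\eta$. The remaining $O(\ell^d)$ averages have a total expected error of $O(\ell^d/\sqrt{NN_{\rm shots}})$.

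By Eq. (S12) and Sec. IV B, the gap of $S(k)$ is at least a constant times $\delta$. Choose $\eta$ to be a sufficiently small multiple of $\delta$. Markov's inequality and the Sylvester bound then show that the shots in Eq. (10) determine both traces to within $1/2$, with probability at least 0.9. Since $|\chi|\ge1$, this fixes their signs.

For the lower bound, interpolate linearly from $(\gamma,\lambda)$ to $(\lambda,\gamma)$. The whole path is admissible. The derivative $O$ of the Ising term along it has $\|\partial_jO\|\le2d\delta$. By Eq. (S13) and the even-sector gap,

$$\|\dot\Omega\|=\|H^{-1}(O-\langle O\rangle)\Omega\|\le\|H^{1/2}O\Omega\|\le2d\delta\sqrt N .$$

The trace distance between $N_{\rm shots}$ copies of the two ground states is thus at most $2d\delta\sqrt{NN_{\rm shots}}$. Identifying the phase with probability 0.9 in both cases requires this distance to be at least 0.8. Hence

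$$N_{\rm shots}\ge\frac{0.16}{d^2N\delta^2}.$$
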